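# Extensive Imaginary Spectrum and Absence of a Real Phase in a Non-Hermitian Quasi-Periodic Spin Chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Strong disorder is widely expected to make the spectrum of a time-reversal symmetric non-Hermitian many-body system real. Exact diagonalization of an interacting spin chain in a quasi-periodic field of strength $h$ recently located such a transition at $h_c\approx7.1$ and associated it with a "D-shaped" many-body mobility edge. Here we prove that this chain has no real phase at strong field. For an open set of couplings containing the simulated ones, every sufficiently large $h$, and all large sizes $L$, the largest imaginary part of the spectrum lies between $ch^{-7}L$ and $h^{-3}L$. Eigenvalues with extensive imaginary part occur arbitrarily close, in relative terms, to both band edges. The mechanism is a fourth-order resonance whose forward and backward amplitudes have opposite signs. It also gives the fraction of complex eigenvalues a strong-field lower bound proportional to $(L-3)h^{-4}$. We assume neither localization nor any property of the level statistics.

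## I. Introduction

Many-body localization (MBL) allows a disordered interacting system to escape thermalization. In non-Hermitian (NH) systems it is thought to have a further effect. Hamazaki, Kawabata and Ueda argued that localization and time-reversal symmetry together suppress complex eigenvalues, and observed a complex-to-real transition in the interacting Hatano–Nelson chain [1,2]. A similar transition was reported for quasi-periodic potentials [3].

Recently, Wah, Banerjee and Kunst [4] added a quasi-periodic field to the non-reciprocal spin chain of Ref. [5]. For $L\le14$ they found a D-shaped many-body mobility edge, with consistent boundaries from fractal dimensions, participation ratios and the fraction $f$ of complex eigenvalues. A scaling collapse of $f$ gave $h_c\approx7.1$. They noted that $f$ does not quite vanish beyond $h_c$, and left open whether the spectrum ever becomes strictly real.

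The evidence on this question has so far been numerical or heuristic. For a random chain with conserved magnetization, Brighi *et al.* found that entirely real spectra retreat to stronger disorder as $L$ grows [6]. A recent perspective describes the thermodynamic fate of NH MBL as open [7]. Resonant pairs of localized states are known to produce complex energies in single-particle problems [8,9], and loops in Hilbert space do so in few-boson models [10]. However, a local resonance does not by itself give an eigenvalue of a long chain, because the rest of the chain is non-normal and can be exponentially sensitive to perturbations. Rigorous stability theory, such as Ref. [11], requires a gap that is absent here.

In this work we settle the question for the model of Ref. [4] at strong field. We use the standard finite-order normal form of disordered chains [12,13] and a polymer expansion [14]. The new ingredients are an explicit complex resonance and a lower bound on the partition function at a nearly imaginary inverse temperature, which carries that resonance to the thermodynamic limit.

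Section II introduces the model and states the results. Section III reduces the chain to weakly coupled cells, and Sec. IV identifies the cells with complex energies. Section V passes to the thermodynamic limit, Sec. VI treats $f$, and Sec. VII concludes.

## II. Non-reciprocal spin chain in a quasi-periodic field

### A. Model Hamiltonian

We consider

$$
H=\sum_i\Big[t_R\sigma_i^-\sigma_{i+1}^++t_L\sigma_i^+\sigma_{i+1}^-+J\sigma_i^z\sigma_{i+1}^z+g\sigma_i^x+h\cos(2\pi\alpha i+\phi)\,\sigma_i^z\Big],\tag{1}
$$

with $\sigma^\pm=(\sigma^x\pm i\sigma^y)/2$, $t_{R,L}=t(1\pm\gamma)$ and $\alpha=(\sqrt5-1)/2$. The boundary conditions are open (OBCs) or periodic (PBCs). Throughout, we assume

$$
g\neq0,\qquad 0<t_L<\Lambda J<t_R,\qquad \Lambda=2+\frac1{\cos2\pi\alpha}\approx0.644 .\tag{2}
$$

The default couplings of Ref. [4] are $J=1$, $t=1/\sqrt2$, $\gamma=0.8$ and $g=(5+\sqrt5)/8$. They give $(t_L,t_R)\approx(0.14,1.27)$. Omitting the factor $1/2$ in $\sigma^\pm$, as written there, gives $(0.57,5.09)$. Both satisfy Eq. (2).

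### B. Energy spectrum at strong field

Let $E_{\min}$ and $E_{\max}$ be the extreme real parts of the spectrum. Their difference is of order $hL$.

**Theorem 1.** *There is $c>0$, depending only on the couplings, with the following property. For every $\delta>0$ there is $h_0$, and for every $h\ge h_0$ there is $L_0$, such that the statements below hold for all $\phi$, for all $L\ge L_0$ under OBCs, and for all Fibonacci numbers $L\ge L_0$ under PBCs.*

*(a) Every eigenvalue obeys $|\mathrm{Im}\,E|\le h^{-3}L$.*

*(b) There are eigenvalues $E_\pm$ with*

$$
\mathrm{Im}\,E_\pm\ge c\,h^{-7}L,\qquad \mathrm{Re}\,E_-\le E_{\min}+\delta hL,\qquad \mathrm{Re}\,E_+\ge E_{\max}-\delta hL .\tag{3}
$$

Thus the part of the phase diagram that contains complex eigenvalues does not close at any finite field. It also reaches the band edges, which lie outside the D-shaped region.

**Theorem 2.** *Let $\bar f$ be the fraction of non-real eigenvalues under OBCs, averaged over $\phi$. There is $c'>0$ such that, for every $L\ge4$,*

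$$
\liminf_{h\to\infty}h^4\bar f\ \ge\ c'(L-3).\tag{4}
$$

The proof involves an integer $\ell\ge6$ and small numbers $\kappa,\rho>0$. They are fixed in this order, before $h$ and $L$ are taken large. Constants $C$ depend only on the couplings and $\ell$. Constants in $O(\cdot)$ may also depend on $\kappa$ and $\rho$. None depends on $h$, $L$ or $\phi$. The symbol $h^*$ denotes a positive power of $h$ whose exponent is absolute, and in particular independent of $\ell$. It may change from line to line.

## III. Normal form at strong field

### A. Modes and resonances

Set $n_i=(1+\sigma_i^z)/2$ and $\varepsilon_i=2\cos(2\pi\alpha i+\phi)$. Up to a real constant, $H=hH_0+V$ with $H_0=\sum_i\varepsilon_in_i$. The operator $V$ is a sum of *elementary terms*: flips $g\sigma_i^\pm$, hops, and Ising bonds. An Ising bond equals $Un_in_{i+1}$ plus one-site terms, where $U=4J$.

An operator $O$ has *mode* $m=(m_i)$ if it changes each $n_i$ by $m_i\in\{0,\pm1\}$. Then $[H_0,O]=\omega_mO$, where

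$$
\omega_m=\sum_im_i\varepsilon_i=2\,\mathrm{Re}\big[e^{i\phi}P_m(q)\big],\qquad P_m(x)=\sum_im_ix^i,\qquad q=e^{2\pi i\alpha}.
$$

The *span* of $m\ne0$ is the number of sites from its first to its last nonzero entry. Its *centre* is their midpoint, and its *charge* is $\sum_im_i$.

The Gelfond–Schneider theorem states that $a^b$ is transcendental for algebraic $a\ne0,1$ and algebraic irrational $b$ [15]. Hence $q=(-1)^{2\alpha}$ is transcendental, and $\omega_m$ has two simple zeros in $\phi$. If $\omega_m$ and $\omega_{m'}$ share a zero, then $P_m(q)P_{m'}(1/q)$ is real. By transcendence,

$$
P_m(x)P_{m'}(1/x)=P_m(1/x)P_{m'}(x)\tag{5}
$$

identically. This has three consequences.

- **(R1)** The two modes have the same centre, as the highest powers of $x$ show.
- **(R2)** If one mode is symmetric about the centre, so is the other.
- **(R3)** If $P_m$, with monomial factors removed, is irreducible and differs from $\pm$ its reciprocal polynomial, then it divides $P_{m'}$.

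### B. Removing non-resonant terms

We call $m$ *resonant* if $m=0$ or if $\phi$ lies within $\rho$ of a zero of $\omega_m$. At step $k=1,\dots,\ell$, let $h^{1-k}\sum O_m$ be the non-resonant part of the Hamiltonian at order $h^{1-k}$, and put $G=h^{-k}\sum O_m/\omega_m$. Then $[G,hH_0]=-h^{1-k}\sum O_m$.

We group the terms of $G$ by the interval they cover. We then sort the intervals into finitely many layers of disjoint intervals, periodically along the chain, and conjugate by the product of the exponentials. This cancels the non-resonant part and otherwise changes only higher orders. After $\ell$ steps, $H$ is similar to the real matrix

$$
H'=hH_0+\sum_{k=1}^\ell h^{1-k}W_k+R .\tag{6}
$$

Each $W_k$ contains only resonant modes. It is a sum of nested commutators of $k$ elementary terms, each covering at most $k+1$ consecutive sites. The number of layers is finite, so Taylor's theorem shows that $R$ is a sum of terms of norm $O(h^{-\ell})$, boundedly many per site. Each of them acts on at most $r$ consecutive sites, where $r\ge\ell+1$ depends only on $\ell$.

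### C. Cells and buffers

Choose $\rho$ so small that distinct zeros of modes in a common window of $30r$ sites are more than $4\rho$ apart. Resonant modes in such a window then share a zero, and hence a centre. The nonzero modes in the $W_k$ therefore form *spots* of at most $\ell+1$ sites, separated by more than $20r$ sites. A site that is not the centre of a spot has $|\varepsilon_i|\ge\rho$. We call its spin *relaxed* if it minimizes $\varepsilon_in_i$, and *excited* otherwise.

We divide the chain into alternating *cells* $c$ and *buffers* $b$. A buffer has $r$ sites and lies more than $r$ sites from every spot. A cell has between $r$ and $10r$ sites, and so contains at most one spot. All terms of $H'-R$ that touch a buffer are diagonal, and no term touches two cells. Hence

$$
H'=\sum_cM_c+\sum_bD_b+\sum_bR_b .\tag{7}
$$

The three kinds of terms are as follows.

- $M_c$ is the Hamiltonian of cell $c$ with the buffers frozen in their relaxed states. It conserves all spins outside its spot.
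- $D_b$ is diagonal and involves no spot spin. It vanishes when buffer $b$ is relaxed, and is at least $\rho h/2$ otherwise.
- $R_b=O(h^{-\ell})$ acts only on $b$ and its two adjacent cells.

A cell matrix is determined by the phase $\theta$ at its first site and by finitely many discrete choices. These are its length, the layer pattern, the resonant modes, the relaxed buffer states and any nearby chain end. Consequently, all cells belong to $O(1)$ smooth families $M(\theta)$, defined on intervals, with $\|M\|+\|\partial_\theta M\|=O(h)$.

Under PBCs with Fibonacci $L$, the distance of $L\alpha$ from the integers tends to zero. By changing each field by $O(h^{-\ell})$, we can move the mismatch of the potential to a stretch where $\phi$ is at least $2\rho$ from every zero. The mismatch changes the nearby cells by $O(h^{-\ell})$. Both errors are included in $R$.

We call a cell *active* if its spot contains a nonzero mode of $W_1,\dots,W_4$. By equidistribution, a long chain has at most $C\rho L$ active cells. In an active cell, $\phi$ is within $\rho$ of a zero $\phi_*$ taken from a finite list, up to translation. Every denominator used in that cell is nonzero at $\phi_*$, so its coefficients stay bounded as $\rho\to0$. In an inactive cell, $M_c$ is diagonal up to $O(h^{-4})$.

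## IV. Real and complex resonances

### A. Resonant amplitudes

We need five amplitudes at exact resonance. Sites are numbered from the left end of the mode. The forward matrix element at order $k$ is $h^{1-k}u$. The backward one is $h^{1-k}v$, where $v$ follows from $u$ by $t_L\leftrightarrow t_R$.

| Mode | Transition | $k$ | $u$ |
|---|---|---|---|
| $(1,1)$ | $00\to11$ | 3 | $-g^2(U+t_L+t_R)/\varepsilon_1^2$ |
| $(1,-1,-1,1)$ | $0110\to1001$ | 3 | $-Ut_Lt_R/(\varepsilon_1-\varepsilon_2)^2$ |
| $(1,-1,1)$ | $010\to101$ | 3 | $g[U(t_L+t_R)+2t_Lt_R]/\varepsilon_1^2$ |
| $(1,1,-1)$ | $001\to110$ | 3 | $gt_L(2t_L\varepsilon_1/\varepsilon_2-U)/\varepsilon_1^2$ |
| $(1,0,1,-1)$ | $0001\to1010$ | 4 | $gt_L^2(2t_L-U\varepsilon_3/\varepsilon_2)/[\varepsilon_1\varepsilon_3(\varepsilon_1-\varepsilon_2)]$ |

Each entry is the lowest order at which its mode can appear. It therefore uses each bond of the span exactly once, and no one-site diagonal term. We may keep only the terms used, and add a one-site term that makes the initial and final diagonal energies equal to a common value $E$.

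The relation $H\Omega=\Omega H'$, with $\Omega$ the similarity, then gives the usual path sum. Each path contributes the product of its matrix elements divided by the factors $E-E_{\rm intermediate}$, with the Ising energy kept to first order. By (R1)–(R3), no denominator vanishes.

At third order, the Ising bond couples two commuting moves with amplitudes $p,p'$ and frequencies $\pm\omega$. The two orderings sum to $-pp'\Delta U/\omega^2$. Here $\Delta U$ is the bond energy of the initial and final states minus that of the two intermediate states. It equals $-U$ for $010\to101$ and $U$ in the other cases. The remaining paths are:

- $00\to10\to01\to11$, of weight $g^2t_R/(\varepsilon_1\varepsilon_2)$, and its mirror image, with $\varepsilon_2=-\varepsilon_1$;
- $010\to100\to110\to101$, of weight $-gt_Lt_R/(\varepsilon_1\varepsilon_3)$, and its mirror image, with $\varepsilon_3=-\varepsilon_1$;
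- $001\to011\to101\to110$ and $001\to010\to100\to110$, each of weight $gt_L^2/(\varepsilon_1\varepsilon_2)$.

For the last entry, $\varepsilon_4=\varepsilon_1+\varepsilon_3$. A flip at site 3 with three hops gives two paths through $0011,0101$ and two through $0010,0100$. Their sum is

$$
\frac{gt_L^3}{\varepsilon_2\varepsilon_3}\Big[\frac1{\varepsilon_1-\varepsilon_2}-\frac1{\varepsilon_1}\Big]+\frac{gt_L^3}{\varepsilon_1(\varepsilon_4-\varepsilon_2)}\Big[\frac1{\varepsilon_3}+\frac1{\varepsilon_1-\varepsilon_2}\Big]=\frac{2gt_L^3}{\varepsilon_1\varepsilon_3(\varepsilon_1-\varepsilon_2)} .
$$

A flip at site 2 combines with two hops and the Ising bond $(2,3)$. That bond acts only on the intermediate state $0110$, giving $gt_L^2U(\varepsilon_1^{-1}-\varepsilon_2^{-1})/(\varepsilon_1-\varepsilon_2)^2$. A flip at site 1 contributes nothing, since site 2 then stays empty. Adding these terms gives the tabulated value.

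The potential obeys $\varepsilon_{i-1}+\varepsilon_{i+1}=2\chi\varepsilon_i$, with $\chi=\cos2\pi\alpha\approx-0.737$. At the $(1,1,-1)$ resonance this gives $\varepsilon_1/\varepsilon_2=\chi-\frac12<0$. Hence $uv>0$ for all four third-order entries, and for the mirror mode $(-1,1,1)$. At the $(1,0,1,-1)$ resonance it gives $\varepsilon_3/\varepsilon_2=\Lambda/2$, and therefore

$$
uv=\frac{4g^2t_L^2t_R^2\,(t_L-\Lambda J)(t_R-\Lambda J)}{\varepsilon_1^2\varepsilon_3^2(\varepsilon_1-\varepsilon_2)^2}<0 .\tag{8}
$$

### B. Hermiticity through third order

**Lemma 1.** *For each cell there is a real diagonal $S_c$, with $\|S_c^{\pm1}\|\le C$, such that the antisymmetric part of $\tilde M_c=S_cM_cS_c^{-1}$ has norm at most $Ch^{-3}$. In inactive cells, $S_c=1$ and this norm is $O(h^{-4})$.*

*Proof.* It suffices to treat $W_1,W_2,W_3$. A term of order $k$ with $j$ flips has span at most $k-j+1$. Its charge has the parity of $j$ and modulus at most $j$. Up to sign, the nonzero modes are thus those of charge zero and span at most four, together with

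$$
(1),\quad(1,1),\quad(1,-1,1),\quad(1,1,-1),\quad(-1,1,1).
$$

Suppose first that all these modes in the spot have charge zero. Apply the imaginary gauge transformation $\exp(a\sum_jjn_j)$ of Ref. [2], with $e^{2a}=t_L/t_R$ and $j$ counted within the cell. It makes the $g=0$ Hamiltonian symmetric and commutes with the construction of Sec. III B. That construction preserves symmetry, so all terms without flips become symmetric.

The only remaining asymmetry is an $O(h^{-2})$ correction to the mode $(1,-1)$, whose amplitude is of order one. This mode connects disjoint pairs of configurations. A diagonal similarity $1+O(h^{-2})$ symmetrizes it and changes the other matrix elements by $O(h^{-3})$.

Otherwise, (R1)–(R3) leave three cases. In each we list the configurations connected by the modes.

1. The only mode is $(1,1,-1)$, or the only mode is $(-1,1,1)$. The configurations form disjoint pairs.
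2. The modes are among $(1)$ and $(1,-1,1)$. They connect $000-010-101-111$, $100-110$ and $001-011$.
3. The modes are among $(1,1)$ and $(1,-1,-1,1)$. They connect $0000-0110-1001-1111$, $1000-1110$ and $0001-0111$.

These graphs have no loops. On every edge, the leading forward and backward amplitudes are nonzero and have the same sign. This holds at $\phi_*$ by Sec. IV A, and for small $\rho$ by continuity. Rescaling the basis vectors successively along each path makes the matrix symmetric, with bounded rescaling factors. ∎

Let $e_c$ be the lowest eigenvalue of the symmetric part of $\tilde M_c$. Conjugating Eq. (7) by $\prod_cS_c$ leaves $D_b\ge0$ unchanged. Taking the expectation value in a normalized eigenvector, we find that every eigenvalue of $H$ obeys

$$
|\mathrm{Im}\,E|\le C\rho\,h^{-3}L,\qquad \mathrm{Re}\,E\ge\sum_ce_c-O(h^{-\ell})L .\tag{9}
$$

For small $\rho$, this proves Theorem 1(a).

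We also record a standard consequence of Lemma 1 [16]. Let $M_c^{(4)}$ be $M_c$ with $W_5,\dots,W_\ell$ omitted. In the Schur form of $S_cM_c^{(4)}S_c^{-1}$, the entries above the diagonal are determined by the anti-Hermitian part, and so are $O(h^{-3})$. For any fixed $\eta>0$, it follows that

$$
\|(M_c^{(4)}-z)^{-1}\|=O(h^3)\quad\text{if}\quad\mathrm{dist}\big(z,\mathrm{spec}\,M_c^{(4)}\big)\ge\eta h^{-3}.\tag{10}
$$

Since $M_c-M_c^{(4)}=O(h^{-4})$, the same bound holds along the segment joining the two matrices. By continuity, their eigenvalues can be matched within $o(h^{-3})$.

### C. Cells with complex energies

**Lemma 2.** *There is $c_1>0$, independent of $\kappa$ and $\rho$, such that for large $h$ and $L$ at least $c_1h^{-4}L$ cells have an eigenvalue with $\mathrm{Im}\,E\ge c_1h^{-3}$.*

*Proof.* Let $m=(1,0,1,-1)$. Its polynomial $P=1+x^2-x^3$ is irreducible and differs from $\pm$ its reciprocal. Modes in $W_1,\dots,W_4$ have span at most five. By (R1) and (R3), only $\pm m$ among them resonate with $m$. Near a zero of $\omega_m$, the matrix $M_c^{(4)}$ is therefore a direct sum of real numbers and $2\times2$ blocks.

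Consider the block in which all other spins have $n_i=0$. Its diagonal entries differ by $\Delta=h\omega_m+O(1)$, with $\partial_\phi\Delta=h\,\partial_\phi\omega_m+O(1)$. Thus $\Delta$ vanishes within $O(1/h)$ of the zero. Near that point the eigenvalues are

$$
\bar E\pm\sqrt{\tfrac14\Delta^2+[uv+o(1)]\,h^{-6}},\qquad \bar E\in\mathbb R .\tag{11}
$$

By Eq. (8), one of them has imaginary part at least $\frac12\sqrt{|uv|}\,h^{-3}$ on a phase interval of length proportional to $h^{-4}$. By Eq. (10), $M_c$ has an eigenvalue with at least half this imaginary part.

We restrict the position of the mode to one residue class modulo the period of the layers, so that the interval is the same at each bulk position. Equidistribution of the phases along this class gives the count. ∎

## V. Thermodynamic limit

We study $Z=\mathrm{Tr}\,e^{-\zeta H}$ for $\zeta=\beta+i\tau$ in the disc

$$
Q=\{\zeta:\ |\zeta-\kappa h^4-ih^8|\le h^{-2}\}.
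$$

An eigenvalue contributes to $Z$ with modulus $\exp(\tau\,\mathrm{Im}\,E-\beta\,\mathrm{Re}\,E)$. The real part of $\zeta$ freezes the ordinary spins, while the imaginary part amplifies the resonances of Lemma 2. For a cell we write

$$
Z_c=\mathrm{Tr}\,e^{-\zeta M_c},\qquad\mu_c=\max_{E\in\mathrm{spec}\,M_c}\mathrm{Re}(-\zeta E).
$$

We must control the non-normal growth within a cell, cancellations in $Z_c$, and the coupling between cells.

### A. Growth within a cell

**Lemma 3.** *Let $d=2^{13}$ and $\zeta\in Q$. At most $d$ eigenvalues of $M_c$ have $\mathrm{Re}(-\zeta E)>\mu_c-h$. For all $s\ge0$,*

$$
\|e^{-s\zeta M_c}\|\le h^*(1+s)^d\,e^{s\mu_c}.\tag{12}
$$

*Proof.* Let the *core* be the at most 13 cell sites within distance 6 of the centre of the spot. It is empty if there is no spot. The matrix $M_c^{(4)}$ flips only spins within distance 2 of the centre, and every term involving those spins lies in the core.

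Exciting spins outside the core therefore shifts eigenvalues by real amounts of at least $\rho h/2$. Hence at most $d$ eigenvalues of $M_c^{(4)}$ have $\mathrm{Re}(-\zeta E)$ within $\beta\rho h/4$ of the maximum.

Since $\beta h/|\zeta|\simeq\kappa h^{-3}$, the pigeonhole principle gives a line $\mathrm{Re}(\zeta z)=\mathrm{const}$ that separates between 1 and $d$ leading eigenvalues from the rest. The line can be chosen at distance at least $\eta h^{-3}$ from the spectrum, with $\eta>0$ depending on $\kappa$ and $\rho$. By Eq. (10), it separates the eigenvalues of $M_c$ in the same way. The non-leading eigenvalues lie below $\mu_c$ by at least a constant times $|\zeta|h^{-3}\gg h$.

Close the line into contours of length $O(h)$. The spectral projection onto the leading group then has norm $O(h^4)$, and the other group contributes $O(h^4)e^{s\mu_c}$ to Eq. (12). On the leading subspace, of dimension at most $d$, the Schur form bounds the exponential by $(1+2s|\zeta|\|M_c\|)^de^{s\mu_c}$. ∎

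The exponent in Eq. (12) does not depend on the size of the cell. This is what will allow us to choose $\ell$ afterwards.

### B. Avoiding cancellations

**Lemma 4.** *There is one $\zeta\in Q$ such that $|Z_c|\ge e^{\mu_c}/h^*$ for all cells.*

*Proof.* We first show, in the spirit of Turán's power-sum method [17], that at every point of $Q$

$$
\max_{0\le j<d}|\partial_\zeta^jZ_c|\ge e^{\mu_c}/h^* .\tag{13}
$$

Let $E_1$ attain $\mu_c$, and put $\eta_k=h^{-k}/|\zeta|$. For some $k\in\{1,\dots,d\}$, no leading eigenvalue has $|E-E_1|\in(\eta_{k+1},\eta_k]$. Define

$$
\Phi(x)=\prod\frac{x-E}{E_1-E},
$$

with the product over leading eigenvalues farther than $\eta_k$ from $E_1$. This polynomial has degree below $d$ and coefficients bounded by $h^*$.

In $\Phi(-\partial_\zeta)Z_c=\sum_E\Phi(E)e^{-\zeta E}$, the far leading terms vanish. Each near one equals $e^{-\zeta E_1}[1+O(1/h)]$. The non-leading terms sum to at most $h^*e^{\mu_c-h}$. This proves Eq. (13).

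Next, $\mu_c$ varies by $O(1/h)$ across $Q$. By Eq. (12) and Duhamel's formula, $e^{\mu_c}$ changes by a factor of at most $h^*$ when $\theta$ changes by at most $1/h^*$. Cut the families of Sec. III C into intervals of this length. On each, divide $Z_c$ by one value of $e^{\mu_c}$ and call the result $F(\theta,\zeta)$. There is then $p=h^*\ge h^3$ such that there are at most $p$ intervals and

$$
|\partial_\zeta^jF|,\ |\partial_\theta\partial_\zeta^jF|\le p\quad(j\le d),\qquad\max_{j<d}|\partial_\zeta^jF|\ge1/p .
$$

Put $a_j=p^{-10^{\,d-1-j}}$ for $0\le j<d$. Call $\zeta$ *bad* if $|F(\theta,\zeta)|<a_0$ for some $\theta$ in some interval. At such a point there is a least $j\ge1$ with $|\partial_\zeta^jF|\ge a_j$. Writing $a=a_j$ and $F_1=\partial_\zeta^{j-1}F$, we have

$$
|F_1|<a^{10},\qquad|\partial_\zeta F_1|\ge a .
$$

Round $\theta$ to a grid of mesh $a^{10}/p$. The grids have at most $2p^2a^{-10}$ points in total. At the grid point, $|F_1|<2a^{10}$ and $|\partial_\zeta F_1|\ge a/2$.

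Now cut $Q$ into at most $C(p/a)^2$ convex pieces of diameter at most $a/4p$. On a piece containing such a point, $\partial_\zeta F_1$ varies by at most $a/4$, so

$$
|F_1(\zeta)-F_1(\zeta')|\ge\tfrac a4|\zeta-\zeta'| .
$$

The points of this piece with $|F_1|<2a^{10}$ therefore have area at most $Ca^{18}$. Summing over pieces and grid points gives at most $Cp^4a^6\le Cp^{-2}$ for each $j$. The bad set thus has area $O(h^{-6})$, whereas $Q$ has area $\pi h^{-4}$. Any $\zeta$ that is not bad proves the lemma. ∎

### C. Joining the cells

We now fix the $\zeta$ of Lemma 4.

**Lemma 5.** *If $\ell$ exceeds an absolute constant, then $|Z|\ge\frac12\prod_c(|Z_c|/2)$.*

*Proof.* We first pass to a Lyapunov metric in each cell. Put $X=-\zeta M_c-\mu_c-1$ and

$$
T_c^2=\int_0^\infty e^{sX^\dagger}e^{sX}\,ds,\qquad T_c>0.
$$

Equation (12) gives $\|T_c\|\le h^*$. The bound $T_c^2\ge1/(2\|X\|)$ gives $\|T_c^{-1}\|\le h^*$. Since $X^\dagger T_c^2+T_c^2X=-1$, the Hermitian part of $-\zeta T_cM_cT_c^{-1}$ is at most $\mu_c+1$.

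The matrix $T_c$ conserves every spin that $M_c$ conserves. Conjugation by $\prod_cT_c$ therefore leaves the $D_b$ unchanged, and gives $|\zeta|\|R_b\|\le h^*h^{-\ell}$.

Replace $R_b$ by $y_bR_b$. For each buffer, split the trace at $y_b=1$ into three parts:

1. $y_b=0$ with the buffer relaxed;
2. $y_b=0$ with the buffer excited;
3. the difference between $y_b=1$ and $y_b=0$.

The first two parts are well defined because the buffer spins are conserved at $y_b=0$. In the first part, the cells on the two sides decouple. Call the buffer *linked* in the other two parts. Then $Z$ is a sum, over partitions of the cells into intervals $I$, of products of weights $w(I)$. All buffers inside an interval are linked, and a single cell has weight $Z_c$.

To estimate $w(I)$, we use $|\mathrm{Tr}\,e^Y|\le(\dim Y)\,e^{\lambda}$, where $\lambda$ is the largest eigenvalue of the Hermitian part of $Y$. An excited buffer supplies a factor $e^{-\beta\rho h/2}$. A difference in $y_b$ supplies a factor $h^*h^{-\ell}$, by Cauchy's estimate on the circle $|y_b|=h^\ell/h^*$. On that circle the exponent changes by at most one. For an interval of $k\ge2$ cells, we obtain

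$$
|w(I)|\le\big(h^*h^{-\ell}\big)^{k-1}\prod_{c\in I}2^{10r}e^{\mu_c+1}\le h^{-(k-1)}\prod_{c\in I}|Z_c| .\tag{14}
$$

The last step uses Lemma 4 and fixes $\ell$.

Let $\mathcal Z_k$ be the sum for the first $k$ cells of an open chain, with $\mathcal Z_0=1$. Then

$$
\mathcal Z_k=Z_k\mathcal Z_{k-1}+\sum_{j<k}w([j,k])\,\mathcal Z_{j-1}.
$$

Suppose that $|\mathcal Z_j|\ge\frac12|Z_j||\mathcal Z_{j-1}|$ for all $j<k$. By Eq. (14), the last sum is at most

$$
|Z_k\mathcal Z_{k-1}|\sum_{n\ge1}(2/h)^n\le\tfrac12|Z_k\mathcal Z_{k-1}| .
$$

This closes the induction and proves the lemma for OBCs.

On a ring, single out one buffer. The terms in which it is not linked form an open-chain sum. The ratio bound just proved applies from either end. By Eq. (14), the interval containing that buffer and extending over $n,n'\ge1$ cells on its two sides has relative weight at most $h^{1-n-n'}2^{n+n'}$. These terms and the fully linked ring sum to $O(1/h)$, which proves the lemma for PBCs. ∎

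### D. Extensive imaginary part

We can now prove Theorem 1(b). By Lemma 1, the Bauer–Fike bound and continuity [16], $M_c$ has an eigenvalue within $Ch^{-3}$ of $e_c$. As $M_c$ is real, we may choose it with nonnegative imaginary part. Thus every cell obeys

$$
\mu_c\ge-\beta e_c-C\beta h^{-3}.
$$

The spectrum of a cell has diameter at most $Ch$. For the cells of Lemma 2 we therefore also have

$$
\mu_c\ge-\beta e_c+c_1\tau h^{-3}-C\beta h .
$$

We use the second bound for $\lceil c_1h^{-4}L\rceil$ cells and the first for the others. With $\tau\simeq h^8$ and $\beta\simeq\kappa h^4$, Lemmas 4 and 5 give

$$
\ln|Z|\ge-\beta\sum_ce_c+(c_1^2-C\kappa)\,hL-O(L\ln h).\tag{15}
$$

Choose $\kappa$ so that $C\kappa\le c_1^2/4$. This choice does not depend on $\rho$. Since $Z$ is a sum of $2^L$ terms $e^{-\zeta E}$, for large $h$ some eigenvalue satisfies

$$
\tau\,\mathrm{Im}\,E-\beta\Big(\mathrm{Re}\,E-\sum_ce_c\Big)\ge\tfrac12c_1^2\,hL .\tag{16}
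$$

The second inequality in Eq. (9) now yields $\mathrm{Im}\,E\ge\frac13c_1^2h^{-7}L$. The first inequality yields

$$
\mathrm{Re}\,E-\sum_ce_c\le\frac\tau\beta\,\mathrm{Im}\,E\le\frac{C\rho}{\kappa}\,hL .
$$

Equation (9) also gives $E_{\min}\ge\sum_ce_c-O(h^{-\ell})L$. Taking $\rho$ small in terms of $\delta$ therefore produces $E_-$.

Finally, replacing $H$ by $-H$ preserves $t_L/t_R$ and all products $uv$, so the argument applies unchanged. Negating and conjugating the resulting eigenvalue gives $E_+$. ∎

## VI. Fraction of complex eigenvalues

To prove Theorem 2, fix $L$ and treat the whole chain as one cell. We carry the normal form to fourth order, with $\rho$ small depending on $L$. Near a zero of the mode $(1,0,1,-1)$, the Hamiltonian is similar to a direct sum of real numbers and $2\times2$ blocks, up to $O(h^{-4})$. The off-diagonal entries are $O(h^{-3})$, so the eigenvalue matching after Eq. (10) applies.

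The mode has $L-3$ positions and two zeros at each position. These zeros are all distinct by (R1). For each zero, there are $2^{L-4}$ blocks of the type $0001\leftrightarrow1010$.

At a zero, $|\partial_\phi\omega_m|=2|P(q)|$. By Eq. (11), each block thus gives two non-real eigenvalues on a set of phases of measure at least

$$
[2-o(1)]\,\frac{\sqrt{|uv|}}{|P(q)|}\,h^{-4}.
$$

Summing over blocks and dividing by $2\pi\,2^L$ proves Eq. (4), with

$$
c'=\frac{\sqrt{|uv|}}{4\pi\,|1+q^2-q^3|}
$$

and $uv$ given by Eq. (8). ∎

## VII. Conclusion

We have shown that the interacting quasi-periodic chain of Ref. [4] has an extensive imaginary spectrum at every sufficiently strong field. The largest imaginary part per site is bounded above and below by powers of $h$, and it is extensive even near the band edges. The complex-to-real boundary seen at small sizes therefore does not mark the onset of a real spectrum in the thermodynamic limit. Time-reversal symmetry and strong disorder are not sufficient to produce one.

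The responsible process converts one up spin into two. It can proceed by hopping alone or through the Ising bond. Non-reciprocity lets the Ising route dominate in one direction and the hopping route in the other, which gives $uv<0$. The transverse field is essential: at $g=0$ the open chain is similar to a Hermitian one, so our result does not decide the number-conserving models of Refs. [1,3,6]. The resonances we use have a density of order $h^{-4}$, which suggests why short chains look almost real.

Several questions remain. The threshold $h_0$ produced by the proof is extremely large, and we make no claim about fields near $h\approx7$. We have not determined the limit of $\bar f$ as $L\to\infty$ at fixed $h$, nor the thermodynamic limit of the fractal dimensions. It would also be interesting to find the exact power of $h$, and to treat couplings outside Eq. (2), where other resonances would have to be analysed.

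## Data Availability

This work is analytical, and no numerical data were generated.
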